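# How to Stop the Bubble Without Changing the Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the motion of a bubble of nothing can be prescribed at will. For gravity coupled to massless scalars and Maxwell fields in any dimension $D\ge4$, every smooth history of a round or planar bubble wall is realized by a unique nonsingular solution with the same symmetry. The planar patch of an exact Witten bubble, charged or neutral, can therefore be turned into exactly flat space in finite time. For $D\ge5$ a wave of finite mass can bring the whole compact bubble permanently to rest without opening the Kaluza-Klein circle. We prove that these evolutions are causally geodesically complete. The main tool is a monotone current for the radial evolution of the Einstein equations.

## 1 Introduction

Witten's instability of the Kaluza-Klein vacuum [1] produces a hole in space which expands without end. With $n=D-3$, double analytic continuation of the Schwarzschild black hole gives the canonical example

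$$
ds^2=r^2\big(d\eta^2+d\mathrm{dS}^2_{n+1}\big)+b^2d\phi^2, \tag{1}
$$

where $r^n=r_0^n\cosh^2(n\eta/2)$, $b=(2r_0/n)\tanh(n\eta/2)$ and $\phi\simeq\phi+2\pi$. The circle closes off at $\eta=0$, on a wall which is a de Sitter space of radius $r_0$.

Jones and Wang [2] found that such an expansion can relax. Their S-dihole has a charged bubble as an early-time scaling limit, and it tends to flat space as the circle opens. Kerr bubbles also slow down while their circle grows [3]. The S-dihole is however a two-parameter solution of four-dimensional Einstein-Maxwell theory, and both the bubble and flat space appear in it only as limits. It leaves open whether Witten's own bubble can be stopped, and whether the boundary has to change.

With a fixed boundary, the closest result we know is numerical. Sarbach and Lehner [4, 5] tuned the gauge field around an initially collapsing five-dimensional bubble and saw it approach a static one. Rigorous work on the dynamics has treated linear [6] and semilinear [7] waves on the fixed background (1).

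In this paper we solve the full nonlinear equations outward from the wall. We obtain three results, for neutral, charged and dilatonic bubbles alike.

**(I) Any motion is possible.** For $D\ge4$, every smooth history of a round or planar wall determines a unique regular solution, global in time and radius. No smallness or analyticity is assumed.

**(II) The circle can open in finite time.** For $D\ge4$ there are causally geodesically complete solutions which are exactly the bubble before one null surface and exactly flat after another.

**(III) The circle need not open.** For $D\ge5$ there are smooth, complete, asymptotically Kaluza-Klein Cauchy data of finite mass which equal the nucleation data of the bubble out to any chosen radius and have the same circle at infinity. Their development is future causally geodesically complete and has no black hole. The wall expands exactly as before for as long as we choose, then follows any prescribed motion to the static radius, and remains there forever.

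Exchanging space and time is the sidewise method of control theory [8]. Joining exact solutions through a dynamical region is in the spirit of characteristic gluing [9]. For a flat wall the radial evolution is essentially that of a Gowdy cosmology, where local and global existence are understood [10, 11]. For a round wall the area function is itself dynamical and could diverge at a finite point. We exclude this with an identity, Eq. (13), which we have not found in the literature.

In Section 2 we review the bubbles and their reduced equations. Section 3 proves (I). Section 4 constructs the boundary changing solutions (II), and Section 5 the boundary preserving solutions (III). Appendix A treats regularity at the wall, Appendix B geodesic completeness, and Appendix C the finite mass data.

## 2 The bubble and its reduced equations

Here we fix the class of solutions and write the field equations in two forms, one adapted to the wall and one to infinity. Subscripts $t,x,v,w$ on fields denote derivatives. We write $f\asymp g$ when $f/g$ lies between two positive constants.

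### 2.1 Review of bubble spacetimes

The Lagrangian is

$$
\mathcal R-G_{ij}(\chi)\,\partial\chi^i\!\cdot\partial\chi^j-\tfrac12\mu_{IJ}(\chi)F^I_{ab}F^{J\,ab},
$$

with $G$ a smooth complete Riemannian metric and $\mu$ smooth and positive definite. Pure gravity is included. We consider

$$
ds^2=e^{2\nu}(-dt^2+dx^2)+a^2d\Sigma_k^2+b^2d\phi^2,\qquad F^I=dA^I\wedge d\phi . \tag{2}
$$

Here $\Sigma_k$ is $\mathbb R^n$ for $k=0$ and the unit $S^n$ for $k=1$. All functions live on the half-plane $t\in\mathbb R$, $x\ge0$. The wall is $x=0$, where $b=0$, and we set $\nu=0$ there so that $t$ is proper time. The *history* of the wall is the list of values of $a>0$, $\chi^i$ and the magnetic fields $B^I=e^{-\nu}A^I_x/b$ at $x=0$, as functions of $t$.

By an *expanding bubble* we mean any smooth solution of the form (1) in which $r,b,\chi,A$ depend only on $\eta$ and, as $\eta\to\infty$,

$$
r\asymp e^\eta,\quad r'/r\to1,\quad b\to b_\infty>0,\quad \chi\to\chi_\infty,\quad b',\chi',A'=O(r^{-n}). \tag{3}
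$$

This covers Witten's bubble, the Reissner-Nordström bubbles of [2], and their dilatonic and higher-dimensional versions. To reach (2), set $r_0=r(0)$, $x=r_0\eta$ and $e^\nu=r/r_0$. Global slicing gives $k=1$ and $a=r\cosh(t/r_0)$. The planar patch gives $k=0$ and $a=re^{t/r_0}$.

The end state will depend on the constant

$$
\kappa=\tfrac14 n(n-1)k .
$$

Consider the constant history $a=a_f$, $\chi=\chi_\infty$, $B=0$. If $\kappa=0$ it is realized by flat space, with $\nu=0$ and $b=x$. If $\kappa>0$ it is realized by the static bubble

$$
ds^2=-dt^2+\frac{da^2}{f}+a^2d\Omega_n^2+\Big(\frac{2a_f}{n-1}\Big)^2f\,d\phi^2,\qquad f=1-\Big(\frac{a_f}{a}\Big)^{n-1}. \tag{4}
$$

### 2.2 Equations adapted to the wall

Introduce null coordinates $v=x+t$ and $w=x-t$, which both increase away from the wall. Define

$$
a=e^\alpha,\qquad b=e^\beta,\qquad \rho=a^nb=e^y,\qquad \gamma=\nu+n\alpha,\qquad \Lambda=\kappa\,e^{2\gamma-2(n+1)\alpha}.
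$$

Maxwell's equations give dual potentials with $\psi_v=\rho b^{-2}\mu A_v$ and $\psi_w=-\rho b^{-2}\mu A_w$. Collect $\Psi=(\alpha,\chi,\psi)$ into a map to the target

$$
|d\Psi|^2=n(n+1)\,d\alpha^2+G_{ij}d\chi^id\chi^j+e^{-2n\alpha}\mu^{IJ}d\psi_Id\psi_J .
$$

This target is complete, since a bound on the length of a curve confines $(\alpha,\chi)$ to a compact set and then bounds $\psi$.

Let $D_v,D_w$ denote target covariant derivatives. Reduction on $\Sigma_k$ turns the field equations into

$$
\rho_{vw}=\Lambda\rho,\qquad 2\gamma_{vw}=\Lambda-\langle\Psi_v,\Psi_w\rangle,\qquad 2D_v\Psi_w+y_v\Psi_w+y_w\Psi_v=-\operatorname{grad}\Lambda, \tag{5}
$$

together with the constraint

$$
\mathcal C\equiv\rho_{vv}-2\gamma_v\rho_v+\rho|\Psi_v|^2=0 \tag{6}
$$

and its mirror image under $v\leftrightarrow w$. The gradient is taken on the target at fixed $\gamma$, so $|\operatorname{grad}\Lambda|$ is a constant multiple of $\Lambda$. Differentiating (6) and substituting (5) gives $\partial_w\mathcal C=0$.

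Write $\rho=xe^q$. We call a solution *regular* if $q,\gamma,\Psi$ are smooth and even in $x$, with $q=\gamma=n\alpha$ at $x=0$. Then $b=xe^{\nu}e^{q-\gamma}$, so there is no conical defect. Also $A$ is even and constant on the wall, where we set it to zero. The $D$-dimensional fields are therefore smooth.

### 2.3 Equations adapted to infinity

For $x>0$ we may instead reduce on the circle, as in [5]. With $c=1+1/n$, the moduli $\Phi=(\beta,\chi,A)$ have target metric

$$
|d\Phi|^2=c\,d\beta^2+G_{ij}d\chi^id\chi^j+e^{-2\beta}\mu_{IJ}dA^IdA^J .
$$

The scalar, Maxwell and $\phi\phi$ Einstein equations combine into

$$
2D_v\Phi_w+y_v\Phi_w+y_w\Phi_v=0 . \tag{7}
$$

Since $n\alpha=y-\beta$, the two descriptions are related by

$$
|\Psi_v|^2=|\Phi_v|^2+2(n+1)\alpha_vy_v-c\,y_v^2,\qquad |\Psi_v|\le|\Phi_v|+\sqrt c\,y_v . \tag{8}
$$

On the wall $\rho_v=\rho_w=a^n/2$, and $\rho_{vw}\ge0$. Hence $y_v,y_w>0$ in every regular solution, and no symmetry orbit is trapped.

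For $\kappa>0$, and so $n\ge2$, define

$$
P=\frac{\Phi_v}{y_v},\qquad Q=\frac{\Phi_w}{y_w},\qquad H=\frac{\Lambda}{y_vy_w}>0,\qquad H_0=1-\frac1n .
$$

The first equation of (5), and (6) combined with (8), become

$$
y_{vw}=(H-1)y_vy_w,\qquad \partial_v\log H=(|P|^2+H_0-H)\,y_v . \tag{9}
$$

Every equation has a mirror image with $v\leftrightarrow w$ and $P\leftrightarrow Q$.

The area radius in the reduced Einstein frame is $R=\rho^{1/n}$. With $h=H/H_0$, the metric in that frame is $4hR_vR_w\,dv\,dw+R^2d\Omega_n^2$, and $m=R^{n-1}(1-1/h)$ is the Misner-Sharp mass function. In terms of $X=\sqrt\rho\,\Phi_w$ and $Y=\sqrt\rho\,\Phi_v$, Eqs. (7) and (9) read

$$
D_vX=-\tfrac12y_wY,\qquad D_wY=-\tfrac12y_vX, \tag{10}
$$

$$
R_{vw}=\frac{(n-1)\,h\,m\,R_vR_w}{R^n},\qquad m_v=\frac{|Y|^2}{nhR_v},\qquad m_w=\frac{|X|^2}{nhR_w}. \tag{11}
$$

These equations keep their form when $v$ or $w$ is reparametrized.

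## 3 Bubbles with a prescribed history

We now prove (I) in the following form. *Every smooth history on $t\in\mathbb R$ is realized by a unique regular solution on the whole half-plane. The solution at $(v,w)$ depends only on the history in $-w\le t\le v$.*

A history fixes $\Psi$ on the wall, up to an irrelevant constant in $\psi$, because $\psi_t=a^n\mu B$ there. Appendix A constructs the solution near the wall and proves its uniqueness. Away from the wall, (5) is a semilinear wave system with $x$ as time, so uniqueness and the domain of dependence are standard. Its solution continues as long as the fields stay in a compact set with bounded first derivatives. It remains to find these bounds.

### 3.1 A monotone current

Take $\kappa>0$ and define a current with components

$$
J_v=\big(|P|^2+H-H_0-\log H\big)y_v,\qquad J_w=\big(|Q|^2+H-H_0-\log H\big)y_w . \tag{12}
$$

From (7) and (9) we compute

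$$
\partial_w\big(|P|^2y_v\big)=-\big[\langle P,P+Q\rangle+(H-1)|P|^2\big]y_vy_w,
$$

$$
\partial_w\big[(H-H_0-\log H)y_v\big]=(H-1)\big(|Q|^2-\log H\big)y_vy_w .
$$

Add these two equations to their mirror images. The terms $(H-1)|P|^2$ and $(H-1)|Q|^2$ cancel, leaving

$$
\boxed{\ \partial_wJ_v+\partial_vJ_w=-\Big[\,|P+Q|^2+2(H-1)\log H\,\Big]y_vy_w\le0 .\ } \tag{13}
$$

Since $H-\log H\ge1$, we also have

$$
J_v\ge\big(|P|^2+1/n\big)y_v . \tag{14}
$$

The flux of $J$ therefore controls both the radiation and the growth of the area.

### 3.2 Global existence

Fix a characteristic triangle $v\le v_1$, $w\le w_1$. Suppose the solution exists in it for $x<x_*$, and pick $0<\epsilon<x_*$.

For $\kappa>0$, integrate (13) over any smaller characteristic triangle with base on $x=\epsilon$. The flux through the base is uniformly bounded. By (14), so are $y$ and $\int|P|^2y_v\,dv$ along the null side. Next, (9) gives

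$$
\partial_v\log(Hy_w)=\big(|P|^2-1/n\big)y_v,\qquad \partial_w\log y_v=(H-1)y_w\le Hy_w .
$$

The first equation bounds $Hy_w$, and the second then bounds $y_v$. The mirror argument bounds $y_w$, and so $\Lambda=Hy_wy_v$ is bounded. For $\kappa=0$ the same bounds are immediate, because $\Lambda=0$ and

$$
\rho=\frac12\int_{-w}^{v}a(t,0)^n\,dt . \tag{15}
$$

In both cases $y$ increases with $x$ and is therefore bounded below.

The last equation of (5) now bounds the growth of $|\Psi_v|$ in $w$, and of $|\Psi_w|$ in $v$, by $C(1+|\Psi_v|+|\Psi_w|)$. Gronwall's inequality bounds both norms, and completeness of the target keeps $\Psi$ in a compact set. Integrating the second equation of (5) bounds $\gamma$ and its first derivatives. The solution therefore extends past $x_*$, which proves (I).

### 3.3 Stopping histories

Take any expanding bubble and any times $0<t_1<t_2$. A *stopping history* is a smooth history which equals that of the bubble for $t\le t_1$ and equals the constant history $(a_f,\chi_\infty,0)$ for $t\ge t_2$. In between it is arbitrary.

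By (I) its solution is smooth everywhere and has three regions:

- for $v\le t_1$ it is exactly the expanding bubble;
- for $w\le-t_2$ it is exactly flat space if $\kappa=0$, and exactly the static bubble if $\kappa>0$;
- the remainder contains the incoming wave and its reflection.

## 4 Boundary changing solutions

We first take $\kappa=0$, where the final region is flat and the circle has opened into the angle of a plane.

For $D=4$ we may use $k=1$, so the entire compact wall stops and the end state is a region of $\mathbb R^{1,2}\times S^1$. Uniqueness in (I) shows that the opening is forced. In four dimensions, a neutral wall at rest with constant scalars has no other exterior of the form (2).

For general $D$ take $k=0$, which for $D=4$ is the setting of the upper card of the S-dihole [2]. The planar patch is $\sigma=e^{t/r_0}>0$, where $\sigma$ is a null embedding coordinate on de Sitter space, and $e^{v/r_0}=\sigma e^\eta$. We attach the part

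$$
\mathcal B_-=\{\sigma e^\eta<e^{t_1/r_0}\}
$$

of the global bubble by identifying the common region $v<t_1$. The result is a smooth spacetime whose final region is the interior of a future null cone in $\mathbb R^{1,2}$, times $\mathbb R^n$. Every observer on the wall ends up in flat space, except those heading for the one point of the de Sitter future boundary which the patch omits. Appendix B shows that these spacetimes are causally geodesically complete, which establishes (II).

In pure gravity the solution is explicit. Define Weyl time by $\tau\pm\rho=\int_{-\infty}^{t\pm x}a(t',0)^n dt'$. Then $U=n\log a$ obeys the cylindrical wave equation, and Poisson's formula gives

$$
U(\tau,\rho)=\frac1\pi\int_0^\pi U_0(\tau+\rho\cos\vartheta)\,d\vartheta ,
$$

with $\gamma$ obtained from (6) by quadrature. The choice $U_0=\log(n\tau/r_0)$ gives $a^n=\frac{n}{2r_0}\big(\tau+\sqrt{\tau^2-\rho^2}\big)$, which is Witten's bubble. Any smooth $U_0$ that starts as this logarithm and ends as a constant stops it.

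Jones and Wang attributed the relaxation of the S-dihole to first-order data on its Killing horizons, and asked for a characteristic analysis. Our solutions equal the bubble in a neighborhood of the horizon $\sigma=0$, so such data are not needed for relaxation. A wave arriving from past null infinity is enough.

## 5 Boundary preserving solutions

Now take $D\ge5$ and $k=1$. The whole spherical wall stops, and the final region is the static bubble (4). We choose

$$
a_f=\tfrac12(n-1)\,b_\infty ,
$$

so that the initial and final bubbles have the same asymptotic circle. For Witten's five-dimensional bubble this is $a_f=r_0/2$. We must show that the wave region respects these asymptotics, however strong the wave is.

### 5.1 Null infinity

Consider a strip $w_0\le w\le w_1$, $v\ge v_0$, away from the wall. Suppose that along its edge $w=w_0$

$$
R\to\infty,\qquad |d\Phi/dR|=O(R^{-1-n/2}). \tag{16}
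$$

Reparametrize $v$ so that $R=v$ on the edge. We claim that throughout the strip

$$
R\asymp v,\qquad R_v\asymp R_w\asymp h\asymp1,\qquad |X|+v|Y|+|m|\le C . \tag{17}
$$

By (9), $H$ increases with $v$ whenever $H<H_0$, so it has a positive lower bound. On the edge $|Y|=O(1/v)$, and (11) shows that $m$ is bounded. Hence $h-1$ and $|P|$ are $O(1/v)$ there.

The flux of $J$ along the edge diverges even in flat space, so we subtract a total derivative. Let

$$
\Gamma=|\log H_0|\,y+\frac{\log H}{n-1}.
$$

Using (9) we find

$$
j_v\equiv J_v-\Gamma_v=\Big[\frac{n-2}{n-1}|P|^2+h-1-\log h\Big]y_v\ge0,
$$

and likewise $j_w\ge0$. Now $j_v$ is integrable on the edge, and (13) reads $\partial_wj_v+\partial_vj_w+2\Gamma_{vw}\le0$. Integration over $[v_0,v]\times[w_0,w]$ yields

$$
2\big[\Gamma(v,w)-\Gamma(v,w_0)\big]+\int_{v_0}^vj_v(v',w)\,dv'\le C ,
$$

uniformly in the strip.

The function $y$ increases with $w$, while $H$ is bounded below in the strip and above on the edge. So $y(v,w)-y(v,w_0)$, $H$ and $\int j_v\,dv$ are separately bounded. In particular $R\asymp v$. The equation $\partial_w\log y_v=(H-1)y_w$ then gives $y_v\asymp1/v$, that is $R_v\asymp1$.

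For a suitable $C$ and all $h>0$,

$$
H-1=H_0(h-1)-\frac1n\le-\frac1{2n}+C\,(h-1-\log h).
$$

Integrating $\partial_v\log y_w=(H-1)y_v$ therefore gives $y_w\le Cv^{-1/2}$. From (10),

$$
v|Y|\le C\big(1+\sup_w|X|\big),\qquad |D_vX|\le Cv^{-3/2}\big(1+\sup_w|X|\big),
$$

and Gronwall's inequality bounds $|X|$ and $v|Y|$. Finally (11) gives $m_v=O(v^{-2})$, and then $\partial_v\log R_w=O(v^{-n})$. This proves (17).

The hypothesis (16) holds on the outgoing cone $w=-t_2$ of the static bubble, where $|d\Phi/dR|=O(R^{-n})$. Its mirror holds on the ingoing cone $v=t_1$ of the expanding bubble by (3), since there $R\asymp r^2$ and $d\log R/d\eta\to2$.

Thus every outgoing radial light ray reaches $R=\infty$ with finite Bondi mass, and every ingoing one comes from there. Because $|\Phi_w|=O(v^{-n/2})$, the moduli are constant along future null infinity, and similarly along past null infinity. On both, the circle has radius $b_\infty$ and the scalars equal $\chi_\infty$. For a charged bubble the constant Wilson line $A$ differs between the two, since the final bubble carries no flux.

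### 5.2 Cauchy data of finite mass

These estimates do not bound the Bondi mass as $w\to\infty$. That region can be replaced without affecting the wall at $t\ge0$. In Appendix C we keep the solution for $w\le w_0$, where $w_0>t_1$, and continue it to larger $w$ so that it becomes asymptotically flat with finite mass.

The initial surface $S$ follows $t=0$ from the wall to $x=t_1$. This part lies in $v\le t_1$ and carries exactly the nucleation data. We continue $S$ along any smooth curve on which $v$ and $w$ strictly increase, until it joins the asymptotically flat slice of Appendix C. Then $S\cong\mathbb R^2\times S^n$ is spacelike and complete. Its asymptotic moduli are $b_\infty$, $\chi_\infty$ and $A=0$.

Along past-directed causal curves $v$ does not increase and $w$ does not decrease, so $S$ is a Cauchy surface for its future. Section 5.1 applies to every outgoing strip of this future. All outgoing radial rays therefore escape and there is no black hole. Appendix B gives future causal geodesic completeness. Since $t_1$ and the history between $t_1$ and $t_2$ were arbitrary, (III) follows.

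### 5.3 Physical spacetime interpretation

An observer on the wall sees an ordinary bubble grow to radius $r_0\cosh(t_1/r_0)$, which may be as large as we like. A spherical wave then arrives, reverses the expansion and leaves the wall at rest at radius $a_f$. For Witten's bubble the wave is purely gravitational. Fixing the circle at infinity thus does not force a bubble to consume the spacetime, and no bounded part of the nucleation data decides its fate.

Energy has to be supplied. By (11), $m$ increases with $v$ and $w$, so the total mass is at least that of the static bubble, whereas Witten's bubble has zero mass. The data are also finely tuned, because the static bubble has an unstable mode [5, 12]. We make no claim of stability.

## 6 Summary

We have shown that a bubble wall can follow any smooth history. With a flat wall this gives the relaxation found by Jones and Wang in every dimension $D\ge4$, with or without charge, and with free functions in place of two parameters. The bubble and flat space are now exact regions of a causally geodesically complete spacetime. With a round wall and $D\ge5$, the entire bubble stops at finite mass while the circle at infinity stays fixed.

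Scalar potentials and flux through the sphere add terms to (13), and we have not treated them. It would be interesting to include flux, which might provide a stable end state, and to find the least mass needed to stop a bubble of given size.

## A Regularity at the wall

In a chart of the target let $Z=(\gamma,\Psi,q)$. Since $4\partial_v\partial_w=\partial_x^2-\partial_t^2$ and $y=\log x+q$, the system (5) takes the form

$$
Z_{xx}+\frac px Z_x-Z_{tt}=\mathcal N(Z,Z_t,Z_x), \tag{18}
$$

with $p=0,1,2$ for $\gamma,\Psi,q$ respectively. The function $\mathcal N$ is smooth and invariant under $Z_x\to-Z_x$. At $x=0$ we prescribe $Z$ and set $Z_x=0$.

Consider first the linear equation $z_{xx}+\lambda(x)z_x-z_{tt}=f$ with $\lambda\ge0$. The combinations $z_\pm=z_t\pm z_x$ obey

$$
(\partial_x\mp\partial_t)z_\pm+\tfrac\lambda2z_\pm=\tfrac\lambda2z_\mp\pm f .
$$

Let $E(x)$ be the largest value of $|z_\pm|$ on the slice at $x$ of a characteristic triangle. Integrate along characteristics with the factor $\exp\int\lambda/2$ and apply Gronwall's inequality. The dependence on $\lambda$ cancels:

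$$
E(x)\le E(x_0)+\int_{x_0}^x\sup_t|f|\,dx' . \tag{19}
$$

Now replace $p/x$ by $p/(x+\epsilon)$ in (18), which gives an ordinary Cauchy problem. By (19) its solution exists and is bounded in $C^1$ for $x\le\delta$, with $\delta$ independent of $\epsilon$. The equations for $\partial_t^jZ$ are linear in their highest derivatives, so (19) bounds these in $C^1$ on the same region. Moreover

$$
Z_x=(x+\epsilon)^{-p}\int_0^x(x'+\epsilon)^p\,(Z_{tt}+\mathcal N)\,dx' .
$$

Hence $|Z_x|\le Cx$, and (18) bounds $Z_{xx}$. The same holds after any number of $t$-derivatives.

By the Arzelà-Ascoli theorem a subsequence converges as $\epsilon\to0$. The limit satisfies

$$
Z_x(t,x)=x\int_0^1s^p\,(Z_{tt}+\mathcal N)(t,sx)\,ds ,
$$

and so does its even extension to $x<0$. The operator $g\mapsto x\int_0^1s^pg(sx)\,ds$ gains one $x$-derivative, since its derivative is $g(x)-p\int_0^1s^pg(sx)\,ds$. By induction $Z$ is smooth across $x=0$.

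Uniqueness follows by applying (19) to the difference of two solutions and letting $x_0\to0$. The local solutions therefore patch together along the wall. At $x=0$ we have $\mathcal C=e^q(q_v-\gamma_v)=0$. Since $\partial_w\mathcal C=0$, the constraint holds everywhere, and so does its mirror.

## B Global properties

### B.1 Geodesics in a strip

Consider a strip $w_0\le w\le w_1$, $v\ge v_0$ whose edge $w=w_0$ lies in the exact final region, or the mirror strip bordering the exact bubble. In each case the edge has infinite affine length, $\int e^{2\nu}dv=\infty$. We first show that

$$
y_w+|\Psi_w|\le C,\qquad \int_{v_0}^\infty\big(\Lambda+|\Psi_v||\Psi_w|\big)\,dv\le C . \tag{20}
$$

For $\kappa>0$, Eqs. (8) and (17) show that $y_v,y_w,|\Psi_v|,|\Psi_w|$ are $O(1/v)$ and that $\Lambda=O(v^{-2})$. This gives (20).

For $\kappa=0$, let $\rho_0(v)$ be the value of $\rho$ on the edge. By (15), $y_v\le\rho_0'/\rho_0$ and $y_w\le C/\rho_0$. The vectors $\hat X=\sqrt\rho\,\Psi_w$ and $\hat Y=\sqrt\rho\,\Psi_v$ obey (10). Writing $\hat Y_0$ for the edge value, we have

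$$
|\hat Y|\le|\hat Y_0|+C\frac{\rho_0'}{\rho_0}\sup_w|\hat X|,\qquad |D_v\hat X|\le\frac{C|\hat Y|}{\rho_0}.
$$

The function $\rho_0'/\rho_0^2$ is integrable. So is $|\hat Y_0|/\rho_0$: it vanishes on a flat edge, and on a bubble edge (8) bounds it by $(|\Phi_v|+\sqrt c\,y_v)e^{-y/2}$, which is integrable by (3). Gronwall's inequality bounds $|\hat X|$ and $\int|\hat Y|\rho_0^{-1}dv$, and (20) follows.

By (5) and (20), $\gamma_w$ is bounded. Hence so are $\nu_w$, $\alpha_w$ and $\beta_w$.

A causal geodesic has conserved momenta $L$ on $\Sigma_k$ and $\ell$ on the circle. It obeys

$$
-e^{2\nu}\dot v\dot w=W\equiv\varepsilon+L^2/a^2+\ell^2/b^2,\qquad \varepsilon\in\{0,1\}.
$$

Suppose it stays in the strip with $v\to\infty$. If $W>0$, its $w$-equation is

$$
d\log(e^{2\nu}\dot v)=\partial_w\log(e^{2\nu}W)\,dw .
$$

The coefficient on the right is bounded, and $w$ is monotone with bounded range. So $e^{2\nu}\dot v\le C$. If $W=0$ then $e^{2\nu}\dot v$ is constant. Since $\nu$ differs from its edge value by a bounded amount, the affine length is at least a constant times that of the edge, and is infinite.

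### B.2 Completeness

Flat space and the static bubble are complete. So is an expanding bubble, which is a warped product of a complete surface with de Sitter space, with $r$ bounded below. Its geodesics have bounded speed on the surface, and they project to de Sitter geodesics whose affine parameter advances at the bounded rate $1/r^2$.

Take a future-inextendible causal geodesic in a stopping solution. If $t$ stayed bounded along it, then so would $x$, and the curve would have an endpoint. Hence $t\to\infty$. As $w$ does not increase, the geodesic either enters the exact final region and remains there, or stays in a strip with $v\to\infty$. In both cases it is future complete. The mirror argument gives past completeness for $k=1$.

For $k=0$, the set $\mathcal B_-$ contains its own past in the global bubble. A past-directed geodesic either enters $\mathcal B_-$, where it is complete, or stays in a mirror strip. A future-directed geodesic either remains in $\mathcal B_-$, where it is complete, or reaches $v\ge t_1$ and is covered by the previous paragraph.

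## C Extension to spatial infinity

We solve backward from null infinity with the outgoing radiation switched off at early times. For a related use of data at null infinity see [13]. Shift $w$ so that $w_0=0$, and parametrize $v$ so that $R=v$ on $w=0$. By Section 5.1, the bounds (17) hold for the original solution in $0\le w\le1$.

### C.1 Higher derivatives

Suppose (17) holds for $w$ in a bounded interval, and all $w$-derivatives of $X$ and $R_w$ are bounded on one segment $v=\text{const}$. Then all $w$-derivatives of $X,\ vY,\ R_v,\ R_w,\ m$ are bounded uniformly in $v$.

To see this, assume it to order $j-1$. Differentiating $j-1$ times the equations (10) and (11) for $D_wY$, $\partial_wR_v$ and $m_w$ gives order $j$ for these three quantities. Then differentiate $j$ times the equation for $\partial_v\log R_w$, and after it the equation for $D_vX$. The right-hand sides are $O(v^{-2})$. This includes the curvature terms from commuting $D_v$ with $D_w$, since each contains a factor $D_w^i\Phi_v=O(v^{-1-n/2})$ with $i<j$. Integration in $v$ completes the step.

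### C.2 The backward problem

Let $0\le\zeta(w)\le1$ be smooth, equal to $1$ for $w\le\frac12$ and to $0$ for $w\ge1$. On a late ingoing cone $v=V$ prescribe

$$
\Phi^{\rm new}(V,w)=\Phi\Big(V,\int_0^w\zeta\Big),\qquad R^{\rm new}_w=\zeta R_w+1-\zeta ,
$$

with $m$ determined by (11). These data satisfy $c_0\le R_w\le1/c_0$ and $|X|\le C\,\mathbf 1_{w\le1}$. The constants, and by C.1 the bounds on all $w$-derivatives, are independent of $V$. We keep the old data on $w=0$ and solve the characteristic problem in the triangle $0\le w\le v-V_0$, $v\le V$.

We use a continuity argument. Assume

$$
\tfrac12\le R_v\le2,\qquad c_0/2\le R_w\le2/c_0,\qquad |m|\le M .
$$

Then $v\le R\le Cv$ and $y_v,y_w\le2N/v$, where $C$ and $N$ do not depend on $M$ or $V$. For $V_0$ large we have $\frac12\le h\le2$. Integrating (11) in $w$ and in $v$ gives

$$
|\log R_v|+\Big|\log\frac{R_w(v,w)}{R_w(V,w)}\Big|\le CMv^{1-n}, \tag{21}
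$$

which improves the first two assumptions when $V_0$ is large.

From (10),

$$
|X|\le C\,\mathbf 1_{w\le1}+N\int_v^V\frac{|Y|}{v'}\,dv',\qquad v|Y|\le C+N\int_0^w|X|\,dw' .
$$

Let $K=\sup\,e^{-2N^2w/v}\,v|Y|$. The first integral is at most $Ke^{2N^2w/v}/v$. Inserting this in the second inequality gives $K\le C'+K/2$. Since $w\le v$, we conclude that

$$
|Y|\le C/v,\qquad |X|\le C\,\mathbf 1_{w\le1}+C/v . \tag{22}
$$

Then (11) gives $|m|\le C+C\int_0^w|X|^2dw'\le M_0$, with $M_0$ independent of $M$. Choosing $M=2M_0$, and then $V_0$ large, closes the argument. The solution exists in the whole triangle, and $\Phi$ stays within $O(v^{-n/2})$ of its limit $\Phi_\infty$ on $w=0$.

On compact sets, C.1 bounds all $w$-derivatives uniformly in $V$. The mirror induction, started on $w=0$, bounds the $v$-derivatives, and the equations bound the mixed ones. A subsequence therefore converges as $V\to\infty$ to a smooth solution on $0\le w\le v-V_0$. By uniqueness it equals the original solution for $w\le\frac12$, so the two join smoothly.

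### C.3 Asymptotic flatness

On the spacelike slice $v=V_0+w$ with $w\ge1$, Eqs. (21) and (22) give

$$
R_v,\,R_w=1+O(R^{1-n}),\qquad \Phi-\Phi_\infty=O(R^{-n/2}),\qquad \partial\Phi=O(R^{-1-n/2}).
$$

Differentiating the two integrated forms of the first equation of (11), and using $m_v,m_w=O(R^{-2})$, gives $R_{vv},R_{ww}=O(R^{-n})$. The extrinsic curvature has components proportional to $(R_v-R_w)/R$ and $(\partial_v-\partial_w)\log(hR_vR_w)$, so it is $O(R^{-n})$.

The induced metric in the Einstein frame is

$$
\frac{4hR_vR_w}{(R_v+R_w)^2}\,dR^2+R^2d\Omega_n^2=\Big(1+\frac{m}{R^{n-1}}+O(R^{2-2n})\Big)dR^2+R^2d\Omega_n^2 .
$$

Along the slice $m$ is increasing and bounded. It therefore has a finite limit, which is the ADM mass up to normalization.
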